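\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\ve}{\varepsilon}
\numberwithin{equation}{section}

\title{\bf ANALYTIC STRONG MULTIPLICITY ONE IN THE VINOGRADOV RANGE}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}
{\footnotesize
\centerline{\scshape Abstract}
Let $K$ be a totally real or CM field, and fix a cohomological cuspidal representation $\pi$ of
$\GL_m(\A_K)$. We prove that every other such representation $\pi'$ differs from $\pi$ at an
unramified place of norm $O(C(\pi')^{\ve})$, where $C(\pi')$ is the analytic conductor. The bound
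is uniform in the level, the weight and the Hecke field of $\pi'$, and there is no exceptional set.
If $\pi$ is tempered, the two differ at a logarithmic proportion at least $1/(2m^2)-o(1)$ of the
places in this range. We also show that, over any number field, $O(\log Q)$ well-chosen places
single out any given cuspidal representation among those of conductor at most $Q$, and that this
number is optimal.
}
\end{quote}

\section{Introduction}

Let $K$ be a number field. By the strong multiplicity one theorem \cite{JS}, two distinct cuspidal
automorphic representations $\pi=\otimes\pi_v$ and $\pi'=\otimes\pi'_v$ of $\GL_m(\A_K)$ differ at
infinitely many places. Write $\Delta(\pi,\pi')$ for the set of finite places at which both are
unramified and $\pi_v\not\cong\pi'_v$, and put
$$
n(\pi,\pi')=\min\{N(v):v\in\Delta(\pi,\pi')\}.
$$
The analytic problem is to bound the first place of disagreement in terms of the analytic
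conductors, which are defined in (\ref{cond}).

Suppose that both conductors are at most $Q$. The generalized Riemann hypothesis leads to the bound
$(\log Q)^2$; see \cite[Proposition 5.22]{IK}. The first unconditional bounds are due to Moreno
\cite{Mo}. Brumley \cite{Br} obtained a power of $Q$ for every $m$. The exponent was lowered by
Wang \cite{Wa}, and then by Liu and Wang \cite{LW}, who found a finite place of disagreement with
\begin{equation}\label{LW}
N(v)\ll Q^{2m+\ve}.
\end{equation}
If $\pi$ is fixed and only $\pi'$ varies, their argument gives $C(\pi')^{m+\ve}$. For $m=2$ and
fixed $\pi$, subconvexity gives a further saving. Humphries and Yang \cite{HY}, improving on
Kowalski, Michel and VanderKam \cite{KMV}, reach
\begin{equation}\label{HY}
N(v)\ll_{\pi,\ve}C(\pi')^{31/32+\ve}.
\end{equation}

One would like the exponent to be $\ve$. When $K=\Q$, $m=1$, $\pi$ is trivial and $\pi'$ is
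quadratic, this is Vinogradov's conjecture on the least non-residue, which now follows from the
zero-free half-plane of \cite{OAI}. In higher rank the large sieve gives such a bound for most
$\pi'$. Following Duke and Kowalski \cite{DK}, Humphries and Thorner \cite{HT} proved for $m\geq3$
and fixed $\pi$ that
\begin{equation}\label{HT}
n(\pi,\pi')\leq(\log Q)^{41m^2/\ve}
\end{equation}
for all but $O(Q^\ve)$ of the normalized $\pi'$ with $C(\pi')\leq Q$.

In this paper we obtain the exponent $\ve$, with no exceptions, for cohomological representations
of every rank. Let $\cC_m$ be the set of cohomological, that is regular algebraic, cuspidal
representations of $\GL_m(\A_K)$.

\medskip
\noindent
{\bf Theorem 1.} {\it Let $K$ be totally real or CM, let $\pi\in\cC_m$, and let $\ve>0$. There is a
constant $c=c(\ve,\pi)$ such that every $\pi'\in\cC_m$ other than $\pi$ satisfies
\begin{equation}\label{main}
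n(\pi,\pi')\leq c\,C(\pi')^{\ve}.
\end{equation}
If the unitary normalization of $\pi$ is tempered at its unramified places, then moreover
\begin{equation}\label{dens}
\sum_{\substack{v\in\Delta(\pi,\pi')\\ N(v)\leq x}}\frac{\log N(v)}{N(v)}
\geq\frac{\log x}{2m^2}-c\log\log x
\qquad\text{for all }x\geq c\,C(\pi')^{\ve}.
\end{equation}}

The constant $1/(2m^2)$ is the one in Ramakrishnan's refined multiplicity one conjecture
\cite{Ram}, which Rajan \cite{Raj} proved for $\ell$-adic representations. The point of
(\ref{dens}) is that this proportion is already reached at $x=cC(\pi')^\ve$.

The next result is uniform in both representations. It involves the size $H(\pi')$ of the weight,
defined in (\ref{H}); for a classical newform of weight $k\geq2$ one has $H=k$.

\medskip
\noindent
{\bf Theorem 2.} {\it Let $K$ be totally real or CM. There is a constant $A=A(m,K)$ such that, if
$\pi,\pi'\in\cC_m$ are distinct and $P=C(\pi)\leq Q=C(\pi')$, then
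$$
n(\pi,\pi')\leq H(\pi')^A\exp\Big(A\sqrt{\log Q\,\log(P\log Q)}\,\Big).
$$}

If one counts the places and disregards their norms, the correct order of magnitude can be found for
all cuspidal representations, by a much simpler argument.

\medskip
\noindent
{\bf Theorem 3.} {\it Let $K$ be any number field. There is a constant $A=A(m,K)$ with the following
property. For each cuspidal $\pi$ on $\GL_m(\A_K)$ with $C(\pi)\leq Q$, there is a set of at most
$A\log Q$ finite places on which no other cuspidal representation of conductor at most $Q$ agrees
with $\pi$. For fixed $\pi$ and large $Q$, every set of finite places that singles out $\pi$ in this
way has at least $A^{-1}\log Q$ elements.}

\medskip
Theorems 1 and 2 rest on the fact that the relation $\pi'_v\cong\pi_v$ survives when $\pi'$ is
conjugated over the Hecke field of $\pi$. A large sieve without logarithmic loss shows that few
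representations can imitate $\pi$ at the small places. A counterexample therefore has a Hecke field
of small degree. For such fields the method of Serre \cite[\S8]{Se} and Faltings \cite{Fa} is
efficient. The use of Galois conjugates to pass from an average to an individual statement is
familiar from Rohrlich \cite{Ro}.

The last step needs a zero-free half-plane common to all Dedekind zeta functions. We take it from
the recent preprint of Cureton and Thorner \cite{CT}; it is stated in (\ref{QRH}), and any fixed
half-plane would do. No zero-free half-plane for automorphic $L$-functions on $\GL_m$, $m\geq2$, is
used.

The general problem remains open. Theorems 1 and 2 say nothing about Maass forms. When the two
conductors are comparable, Theorem 2 gives only a power of $Q$, although Lemma 3 gives a power of
$\log Q$ if the Hecke fields have bounded degree.

\section{Preliminaries on automorphic representations and $L$-functions}

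This section collects the known results that we need. The letter $B$ denotes a large constant
depending only on $m$ and $K$, and it may change from one occurrence to the next. Implied constants
depend on $m$ and $K$ unless more is indicated. We put $n_K=[K:\Q]$ and $\delta=1/(m^2+1)$. The
letter $v$ denotes a finite place, and $D_L$ is the absolute discriminant of a field $L$.

A cuspidal representation can be written uniquely as $\pi=\pi^0\otimes|\det|^w$, where $w\in\C$ and
the central character of $\pi^0$ is trivial on the diagonal positive reals. Then $\pi^0$ is unitary.
All $L$-functions and conductors are those of $\pi^0$. If the archimedean $L$-factor is
$\prod_j\Gamma_{\mathbb R}(s+b_\pi(j))$, we set
\begin{equation}\label{cond}
C(\pi)=q_\pi\prod_{j=1}^{mn_K}(3+|b_\pi(j)|),
\end{equation}
where $q_\pi$ is $D_K^m$ times the norm of the conductor ideal. Thus $C(\pi)\geq3$. By
\cite[Theorem A.1]{BTZ},
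\begin{equation}\label{count}
\#\{\pi^0:C(\pi)\leq Q\}\leq Q^B.
\end{equation}
For unramified $v$, let $a_\pi(v^k)$ be the sum of the $k$-th powers of the Satake parameters of
$\pi_v^0$. Luo, Rudnick and Sarnak \cite{LRS} proved that
\begin{equation}\label{LRS}
|a_\pi(v^k)|^2\leq m^2N(v)^{(1-2\delta)k}.
\end{equation}

Let $\pi_1,\dots,\pi_r$ be cuspidal and unramified outside a finite set $S$ of finite places, with
the $\pi_i^0$ distinct. For $\Re s>1$ their partial Rankin--Selberg $L$-functions are
\begin{equation}\label{RS}
L_{ij}(s)=\prod_{v\notin S}L_{ij,v}(s)=\sum_{\fn}\frac{\lambda_{ij}(\fn)}{N(\fn)^s},
\qquad
\log L_{ij,v}(s)=\sum_{k\geq1}\frac{a_{\pi_i}(v^k)\overline{a_{\pi_j}(v^k)}}{kN(v)^{ks}}.
\end{equation}
Expanding the exponential shows that, for each $\fn$, the matrix $(\lambda_{ij}(\fn))_{i,j}$ is a
sum of positive semidefinite matrices of rank at most one. So it is positive semidefinite. The
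function $L_{ij}(s)$ is holomorphic for $\Re s\geq1/2$, except for a simple pole at $s=1$ when
$i=j$. We call the residue $R_i$.

Suppose further that $C(\pi_i)\leq Q$ for all $i$, and that $\prod_{v\in S}N(v)\leq Q$. The
functions $L_{ij}(s)$ have polynomial growth in vertical strips, and
\begin{equation}\label{conv}
L_{ij}(\tfrac12+it)\ll(Q(1+|t|))^B,\qquad R_i\geq Q^{-B}.
\end{equation}
These are the convexity bound (see \cite[\S3]{HT}) and \cite[Theorem 3]{Br}. Omitting the Euler
factors in $S$ costs at most $Q^B$, since the bound of \cite{LRS} extends to ramified places
\cite{MS}. The Hadamard factorization, together with the non-negativity of the coefficients at the
omitted places, gives the standard inequality
\begin{equation}\label{logder}
-\frac{L_{ii}'}{L_{ii}}(\sigma)
=\sum_{v\notin S}\sum_{k\geq1}\frac{|a_{\pi_i}(v^k)|^2\log N(v)}{N(v)^{k\sigma}}
\leq\frac1{\sigma-1}+O(\log Q),\qquad1<\sigma\leq2.
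\end{equation}
Taking $\sigma=1+1/\log(Qy)$, we get for $y\geq1$
\begin{equation}\label{mert}
\sum_{v\notin S}\ \sum_{N(v)^k\leq y}\frac{|a_{\pi_i}(v^k)|^2\log N(v)}{N(v)^{k}}\ll\log(Qy).
\end{equation}
Also, (\ref{logder}) bounds the derivative of $\log((\sigma-1)L_{ii}(\sigma))$ from below by
$-O(\log Q)$. Hence
\begin{equation}\label{res}
R_i\ll\frac1{\log Q}\,L_{ii}\Big(1+\frac1{\log Q}\Big).
\end{equation}

\medskip
Now let $K$ be totally real or CM, and let $\pi\in\cC_m$. By definition, $\pi_\infty$ has the
infinitesimal character of an irreducible algebraic representation of
$\mathrm{Res}_{K/\Q}\GL_m$. Let $(\kappa_{\iota,j})$ be its highest weight, where
$\iota:K\to\C$ and $1\leq j\leq m$, and define
\begin{equation}\label{H}
H(\pi)=2+\max_{\iota,j}\kappa_{\iota,j}-\min_{\iota,j}\kappa_{\iota,j}.
\end{equation}
The exponent $w$ is the mean of the $\kappa_{\iota,j}$, and
\begin{equation}\label{condwt}
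C(\pi)\asymp q_\pi\prod_{\iota,j}(1+|\kappa_{\iota,j}-w|).
\end{equation}
In particular $H(\pi)\ll C(\pi)$. For unramified $v$, let $\beta_1,\dots,\beta_m$ be the Satake
parameters of $\pi_v$ itself, and put
$$
\Phi_v(\pi)=\prod_{j=1}^m\big(T-N(v)^{(m-1)/2}\beta_j\big).
$$
This polynomial determines $\pi_v$. The Hecke field $E(\pi)$ is the field generated by the
coefficients of all the $\Phi_v(\pi)$.

By Clozel \cite[Th\'eor\`eme 3.13]{Cl}, $E(\pi)$ is a number field. Moreover, for each
$\tau\in\mathrm{Aut}(\C)$ there is $\pi^\tau\in\cC_m$ whose finite part is the $\tau$-conjugate of
that of $\pi$. It satisfies $\Phi_v(\pi^\tau)=\tau\Phi_v(\pi)$ and has the same conductor ideal as
$\pi$. Its weight is obtained by permuting the $\iota$. So it has the same $w$, and
$C(\pi^\tau)\asymp C(\pi)$ by (\ref{condwt}). Distinct embeddings of $E(\pi)$ give distinct
conjugates, and hence distinct $(\pi^\tau)^0$. By (\ref{count}),
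\begin{equation}\label{deg}
[E(\pi):\Q]\leq C(\pi)^B.
\end{equation}

Twisting by an integral power of $|\det|$ multiplies the coefficients of $\Phi_v(\pi)$ by non-zero
rational numbers, and it allows us to assume $\min\kappa_{\iota,j}=0$. Then, for unramified $v\mid p$:
\begin{equation}\label{int}
\parbox{0.8\textwidth}{each coefficient of $p^{mn_KH(\pi)}\Phi_v(\pi)$ is an algebraic integer, and
all its conjugates have modulus at most $p^{BH(\pi)}$.}
\end{equation}
Indeed, up to signs and non-negative powers of $N(v)$, the coefficients of $\Phi_v(\pi)$ are
eigenvalues of the standard Hecke operators on the cohomology in which $\pi$ occurs
\cite[\S3.5]{Cl}. After multiplication by $p^{mn_KH(\pi)}$, the matrices defining these operators
preserve an integral lattice in the coefficient module, so the operators preserve integral
cohomology. The bound for the conjugates follows from (\ref{LRS}), applied to every $\pi^\tau$.

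Let $E\supset E(\pi)$ be a number field, and $\fl\mid\ell$ a prime of $E$. By Harris, Lan, Taylor and
Thorne \cite[Theorem A]{HLTT}, or Scholze \cite{Sc}, there is a continuous representation
\begin{equation}\label{gal}
\rho_\pi:\mathrm{Gal}(\overline K/K)\longrightarrow\GL_m(\overline{E_\fl})
\end{equation}
with the following property. At each $v$ not dividing $\ell q_\pi$ it is unramified, and the
geometric Frobenius has characteristic polynomial $\Phi_v(\pi)$.

\medskip
Finally, Cureton and Thorner \cite[Theorem 1.1]{CT}, extending the method of \cite{OAI}, proved that
\begin{equation}\label{QRH}
\zeta_L(s)\neq0\quad\text{for }\Re s>31/32\text{ and every number field }L.
\end{equation}
B. Liu \cite{Liu} has since given a wider half-plane. Let $L/F$ be any Galois extension of number
fields, with group $G$, and let $\Omega\subset G$ be stable under conjugation. By (\ref{QRH}) and the
functional equation, the non-trivial zeros of $\zeta_L$ lie in $1/32\leq\Re s\leq31/32$. We insert
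this in the explicit formula of Lagarias and Odlyzko \cite[Theorem 7.1]{LO} with $T=x$, and use
$[L:\Q]\ll\log3D_L$. For $x\geq2$ this gives
\begin{equation}\label{cheb}
\sum_{\substack{N(v)\leq x\\ \mathrm{Frob}_v\in\Omega}}\log N(v)
=\frac{|\Omega|}{|G|}\,x+O\big(x^{63/64}(\log3D_L)^2\big).
\end{equation}
Here $v$ runs over the places of $F$ unramified in $L$, and the implied constant is absolute. See
also \cite{FSW}.

\section{Proof of Theorems 1 and 2}

Let $\pi,\pi'\in\cC_m$ be distinct, with conductors at most $Q$. Write
$$
E=E(\pi)E(\pi'),\qquad d=[E:\Q],\qquad H=\max(H(\pi),H(\pi')),\qquad\Delta=\Delta(\pi,\pi').
$$
We measure the set $\Delta$, and any set $\cP$ of places unramified for $\pi$, by
$$
\theta(x)=\sum_{v\in\Delta,\ N(v)\leq x}\log N(v),
\qquad
\mu(\cP,x)=\sum_{v\in\cP}\ \sum_{N(v)^k\leq x}\frac{|a_\pi(v^k)|^2}{kN(v)^k}.
$$
For $2\leq z\leq x$, let $\cP(z,x)$ be the set of places with $z<N(v)\leq x$ at which $\pi$ and
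$\pi'$ are unramified and isomorphic.

We need three estimates, which are proved in \S\S4--6. Lemma 1 asserts that if
$2\leq z\leq x\leq Q$ and $\mu(\cP(z,x),x)\geq\eta$, where $0<\eta\leq1$, then
\begin{equation}\label{E1}
d\leq C(\pi)^B\Big(\frac{2u}{\eta}\Big)^{Bu},\qquad u=\frac{\log Q}{\log z}.
\end{equation}
Next, $\pi'$ ramifies at no more than $2\log Q$ places. Lemma 2 therefore provides a constant $B_0$
such that
\begin{equation}\label{E2}
\mu(\cP(x^{\delta/4},x),x)\geq C(\pi)^{-B_0}
\quad\text{if}\quad
\max\big(C(\pi)^{B_0},(2\log Q)^{4/\delta}\big)\leq x<n(\pi,\pi').
\end{equation}
Lemma 3 asserts that, for all $y\geq2$,
\begin{equation}\label{E3}
\theta(y)\geq\frac{y}{2m^2}-W^By^{63/64},\qquad W=\min(2^d,dH)\log Q.
\end{equation}
In particular,
\begin{equation}\label{E4}
n(\pi,\pi')\leq W^B.
\end{equation}

We begin with Theorem 1, in which we may assume $\ve<1$. Let $x\geq cC(\pi')^\ve$, with $c$ large in
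terms of $\ve$ and $\pi$. We take $Q=x^{1/\ve}$, which exceeds both conductors.

Suppose that $n(\pi,\pi')>x$. Then (\ref{E2}) applies, and (\ref{E1}) holds with
$\eta=C(\pi)^{-B_0}$ and $u=4/(\delta\ve)$. Neither number depends on $\pi'$ or on $x$. Hence
\begin{equation}\label{bdd}
d\ll_{\ve,\pi}1,\qquad W\leq2^d\log Q\ll_{\ve,\pi}\log x.
\end{equation}
By (\ref{E4}), $x<n(\pi,\pi')\ll_{\ve,\pi}(\log x)^B$. This is impossible for large $c$, and
(\ref{main}) follows.

Now assume temperedness, so that $|a_\pi(v^k)|\leq m$. The terms with $k\geq2$ in (\ref{logder}) are
then bounded in total. The simple pole at $s=1$ and the Hardy--Littlewood Tauberian theorem give
$$
\sum_{N(v)\leq y}\frac{|a_\pi(v)|^2\log N(v)}{N(v)}\sim\log y\qquad(y\to\infty),
$$
the sum being over the unramified places of $\pi$. We may suppose that the left side of (\ref{dens})
is at most $(\log x)/(2m^2)$. Then the places of $\Delta$ contribute at most $\frac12\log x$ to the
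sum above with $y=x$. The ramified places of $\pi'$ with $N(v)>x^{1/4}$ contribute at most
$m^2x^{-1/4}\log Q$. Consequently
$$
\mu(\cP(x^{1/4},x),x)
\geq\frac1{\log x}\sum_{v\in\cP(x^{1/4},x)}\frac{|a_\pi(v)|^2\log N(v)}{N(v)}
\geq\frac34-\frac12-o(1)\geq\frac15,
$$
where $o(1)$ is uniform in $\pi'$. So (\ref{E1}) holds with $\eta=1/5$ and $u=4/\ve$, and we have
(\ref{bdd}) again. Put $y_0=W^{64B}$, with $B$ as in (\ref{E3}). Partial summation gives
$$
\sum_{v\in\Delta,\ N(v)\leq x}\frac{\log N(v)}{N(v)}
\geq\int_{y_0}^x\frac{\theta(y)}{y^2}\,dy
\geq\frac{\log x-\log y_0}{2m^2}-64.
$$
Since $\log y_0\ll_{\ve,\pi}\log\log x$, this proves (\ref{dens}), and with it Theorem 1.

For Theorem 2, let $P=C(\pi)\leq Q=C(\pi')$, and put
$$
J=\log(P\log Q),\qquad\cL=\sqrt{J\log Q}.
$$
We have $1\leq J\leq2\log Q$, and hence $J/2\leq\cL\leq2\log Q$. Let $x=\exp(A_1\cL)$. We choose
$A_1=A_1(m,K)$ so large that $x$ satisfies the lower bounds in (\ref{E2}). If $n(\pi,\pi')\leq x$,
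there is nothing to prove. Otherwise (\ref{E2}) applies, and we use (\ref{E1}) with $Q^{2A_1}\geq x$
in place of $Q$. Here
$$
\eta=P^{-B_0},\qquad u=\frac{8\log Q}{\delta\cL}=\frac{8\cL}{\delta J},\qquad
\log\frac{2u}\eta\ll J.
$$
It follows that $\log d\ll\log P+uJ\ll\cL$. As $H\ll PH(\pi')$, the bound (\ref{E4}) gives
$$
\log n(\pi,\pi')\ll\log(dH\log Q)\ll\cL+\log H(\pi').
$$
This is Theorem 2.

\section{An estimate for $d$}

In this section we prove (\ref{E1}). The argument is a large sieve of the type introduced in
\cite{DK}, with Selberg weights as in \cite{BTZ,TZ}. We must sift with $z$ as small as $Q^\ve$,
without the Ramanujan conjecture, and we cannot afford to lose a factor $\log Q$.

Put $\cP=\cP(z,x)$; it is non-empty because $\eta>0$. Let $r=[E:E(\pi)]$, and extend the $r$
embeddings of $E$ over $E(\pi)$ to automorphisms of $\C$. Their restrictions to $E(\pi')$ are
distinct. They therefore give conjugates $\pi_1,\dots,\pi_r$ of $\pi'$ with distinct $\pi_i^0$. For
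$v\in\cP$, the polynomial $\Phi_v(\pi')=\Phi_v(\pi)$ has its coefficients in $E(\pi)$, so that
$\pi_{i,v}\cong\pi_v$. Comparing central characters at one such place shows that $\pi_i$ and $\pi$
have the same real exponent $w$. Thus
\begin{equation}\label{agree}
a_{\pi_i}(v^k)=a_\pi(v^k)\qquad(v\in\cP,\ k\geq1,\ 1\leq i\leq r).
\end{equation}
In view of (\ref{deg}), it is enough to prove that $r\leq(2u/\eta)^{Bu}$.

Replacing $Q$ by a fixed power changes $u$ by a bounded factor, so we may assume that
$C(\pi_i)\leq Q$ for all $i$. Let $S$ be the set of ramified places of $\pi'$, which is also that of
each $\pi_i$. We use the notation of (\ref{RS}), and put $\sigma=1+1/\log Q$.

Let $\cZ$ be the set of $v\notin S$ with $N(v)\leq z$. The letters $\fd,\fe$ will denote squarefree
ideals supported on $\cZ$. Define multiplicative functions by
$$
g_i(v)=1-L_{ii,v}(1)^{-1},\qquad h_i(v)=\frac{g_i(v)}{1-g_i(v)}=L_{ii,v}(1)-1.
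$$
The power sums $a_{\pi_i}(v^k)$ cannot all vanish, so $0<g_i(v)<1$. For any level $D\geq1$, Selberg's
sieve \cite[\S6.5]{IK} supplies real weights $\xi_i(\fd)$, supported on $N(\fd)\leq D$, such that
$\xi_i(1)=1$, $|\xi_i(\fd)|\leq1$, and
\begin{equation}\label{sel}
\sum_{\fd,\fe}\xi_i(\fd)\xi_i(\fe)\prod_{v\mid\fd\fe}g_i(v)=\frac1{G_i},
\qquad G_i=\sum_{N(\fd)\leq D}h_i(\fd).
\end{equation}

To choose $D$, give each $\fd$ a probability proportional to $h_i(\fd)$. Then $v$ divides $\fd$ with
probability $g_i(v)\leq\log L_{ii,v}(1)$. So the mean of $\log N(\fd)$ is at most
$$
\sum_{v\in\cZ}\sum_{k\geq1}\frac{|a_{\pi_i}(v^k)|^2\log N(v)}{N(v)^k}\ll\log Q.
$$
Here the terms with $N(v)^k\leq Q^{1/\delta}$ are estimated by (\ref{mert}). By (\ref{LRS}), the other
terms contribute $O(Q^{-2}\log Q)$ for each of the $O(Q)$ places in $\cZ$. By Markov's inequality, a
fixed power $D$ of $Q$ gives
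$$
G_i\geq\frac12\sum_{\fd}h_i(\fd)=\frac12\prod_{v\in\cZ}L_{ii,v}(1)
\geq\frac12\prod_{v\in\cZ}L_{ii,v}(\sigma).
$$
For the remaining Euler factors, (\ref{logder}) gives
$$
\sum_{v\notin S,\ N(v)>z}\log L_{ii,v}(\sigma)
\leq-\frac1{\log z}\,\frac{L_{ii}'}{L_{ii}}(\sigma)\ll u.
$$
Together with (\ref{res}), these two bounds show that
\begin{equation}\label{RG}
\frac{R_i}{G_i}\ll\frac{e^{Bu}}{\log Q}.
\end{equation}

Now put
$$
\nu_i(\fn)=\sum_{\fd\mid\fn}\xi_i(\fd),\qquad
b(\fn)=\sum_{i,j=1}^r\nu_i(\fn)\nu_j(\fn)\lambda_{ij}(\fn).
$$
Since $(\lambda_{ij}(\fn))$ is positive semidefinite, $b(\fn)\geq0$. The generating series is
$$
\sum_{\fn}\frac{b(\fn)}{N(\fn)^s}
=\sum_{i,j}L_{ij}(s)\sum_{\fd,\fe}\xi_i(\fd)\xi_j(\fe)
\prod_{v\mid\fd\fe}\big(1-L_{ij,v}(s)^{-1}\big).
$$
Its only pole in $\Re s\geq1/2$ is at $s=1$, and by (\ref{sel}) the residue is $\sum_iR_i/G_i$. In
this half-plane $|1-L_{ij,v}(s)^{-1}|\leq N(v)^B$. Also $r\leq Q^B$ by (\ref{count}). So
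(\ref{conv}) shows that the series is $O((Q(1+|t|))^{B_1})$ on $\Re s=1/2$, for some constant $B_1$.

Fix a smooth function $\phi\geq0$ with integral $1$, supported in $[1/2,3]$ and positive on $[1,2]$.
We apply Mellin inversion, move the contour to $\Re s=1/2$, and use (\ref{RG}). This gives
$$
\sum_{y\leq N(\fn)\leq2y}b(\fn)\ll\sum_\fn b(\fn)\phi\Big(\frac{N(\fn)}y\Big)
\ll\frac{re^{Bu}}{\log Q}\,y+Q^{B_1}y^{1/2}.
$$
For $y\geq Y=Q^{2B_1+2}$ the last term is at most $y/Q$, and it can be dropped. Summing over
$y=2^jY$, and using $\sum_{j\geq0}2^{j(1-\sigma)}\ll\log Q$, we obtain
\begin{equation}\label{upper}
\sum_{N(\fn)\geq Y}\frac{b(\fn)}{N(\fn)^\sigma}\ll re^{Bu}.
\end{equation}

For a lower bound we keep only the $\fn$ supported on $\cP$. These have no prime factor in $\cZ$, so
$\nu_i(\fn)=1$. By (\ref{agree}), $b(\fn)=r^2\lambda_{11}(\fn)$. Their generating series is
$$
r^2\sum_{h\geq0}\frac{F(s)^h}{h!},\qquad
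F(s)=\sum_{v\in\cP}\sum_{k\geq1}\frac{|a_\pi(v^k)|^2}{kN(v)^{ks}}.
$$
All coefficients here are non-negative. Take $h=\lceil\log Y/\log z\rceil\ll u$. Then $F(s)^h$
involves only ideals of norm at least $z^h\geq Y$. Since $x\leq Q$, we have
$F(\sigma)\geq e^{-1}\mu(\cP,x)\geq\eta/e$. So (\ref{upper}) implies
$$
\frac{r^2}{h!}\Big(\frac\eta e\Big)^h\ll re^{Bu}.
$$
Therefore $r\ll e^{Bu}(eh/\eta)^h$, and hence $r\leq(2u/\eta)^{Bu}$. We have arrived at the first
estimate.

\medskip
\noindent
{\bf Lemma 1.} {\it In the notation of \S3, let $2\leq z\leq x\leq Q$, $0<\eta\leq1$ and
$u=\log Q/\log z$. If $\mu(\cP(z,x),x)\geq\eta$, then $d\leq C(\pi)^B(2u/\eta)^{Bu}$.}

\section{An estimate for $\mu(\cP,x)$}

In this section we bound $\mu(\cP,x)$ from below by Chebyshev's method, which is not affected by a
possible exceptional zero. We use \S2 with $r=1$, $\pi_1=\pi$ and $Q=C=C(\pi)$, taking for $S$ the
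set of ramified places of $\pi$. Write $\lambda=\lambda_{11}$ and $R=R_1$. Let $\Lambda(\fd)$ be the
coefficients of $-L_{11}'/L_{11}$, where $\fd$ now runs over all ideals.

With $\phi$ as in \S4, define
$$
U(y)=\frac1y\sum_\fn\lambda(\fn)\phi\Big(\frac{N(\fn)}y\Big),\qquad
V(y)=\frac1y\sum_\fn\lambda(\fn)\log N(\fn)\,\phi\Big(\frac{N(\fn)}y\Big).
$$
We apply Mellin inversion and (\ref{conv}) to the functions $\phi(t)$ and $\phi(t)\log t$. With
$c_\phi=\int\phi(t)\log t\,dt$, the result is
\begin{align}
U(y)&=R+O(C^By^{-1/2})&&(y>0),\label{U}\\
V(y)&=R(\log y+c_\phi)+O(C^By^{-1/2}\log2y)&&(y\geq1).\label{V}
\end{align}
As $U(y)=0$ for $y<1/3$, formula (\ref{U}) shows first that $R\leq C^B$, and then that
$0\leq U(y)\leq C^B$ for all $y$.

The identity $\lambda(\fn)\log N(\fn)=\sum_{\fd\mid\fn}\Lambda(\fd)\lambda(\fn/\fd)$ gives
\begin{equation}\label{chebyshev}
V(x/3)-V(x^{1/2})=\sum_\fd\frac{\Lambda(\fd)}{N(\fd)}
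\bigg\{U\Big(\frac{x}{3N(\fd)}\Big)-U\Big(\frac{x^{1/2}}{N(\fd)}\Big)\bigg\}.
\end{equation}
Let $x$ exceed a large power of $C$. By (\ref{V}) and $R\geq C^{-B}$, the left side is at least
$\frac13R\log x$. On the right, the terms with $N(\fd)>x$ vanish. The terms with $N(\fd)\leq x^{1/4}$
contribute $O(C^Bx^{-1/8}\log x)$, by (\ref{U}) and (\ref{mert}). In the other terms, the expression
in braces is at most $C^B$. Hence, for some constant $B_2$,
$$
\sum_{x^{1/4}<N(\fd)\leq x}\frac{\Lambda(\fd)}{N(\fd)}\geq C^{-B_2}\log x.
$$
Since $\log N(v)\leq(\log x)/k$ when $N(v)^k\leq x$, it follows that
$$
\sum_{v\notin S}\ \sum_{x^{1/4}<N(v)^k\leq x}\frac{|a_\pi(v^k)|^2}{kN(v)^k}\geq C^{-B_2}.
$$
By (\ref{LRS}), a single place contributes $O(x^{-\delta/2})$ to this sum. We may therefore delete the
$O(x^{\delta/4})$ places of norm at most $x^{\delta/4}$, and any $x^{\delta/4}$ others, at a cost of
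$O(x^{-\delta/4})$. The cost is less than $\frac12C^{-B_2}$ once $x$ exceeds a large enough power of
$C$. This gives the second estimate.

\medskip
\noindent
{\bf Lemma 2.} {\it There is a constant $B_0=B_0(m,K)$ with the following property. Let
$x\geq C(\pi)^{B_0}$. Let $\cP$ consist of the unramified places of $\pi$ with
$x^{\delta/4}<N(v)\leq x$, apart from at most $x^{\delta/4}$ exceptions. Then
$\mu(\cP,x)\geq C(\pi)^{-B_0}$.}

\section{An estimate for $\theta(x)$}

In this section we prove (\ref{E3}). The finite group constructed below is a version of the
Faltings--Serre deviation group. The constant $1/(2m^2)$ comes from the usual uncertainty principle
for finite groups; compare \cite{Me}.

Let $\fl\mid\ell$ be any prime of $E$, and let $\mathbb F$ be its residue field. With the
representations (\ref{gal}), form the continuous class function
$$
f=\mathrm{tr}\,\rho_\pi-\mathrm{tr}\,\rho_{\pi'}
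$$
on $\Gamma=\mathrm{Gal}(\overline K/K)$. Its values lie in $E_\fl$, because Frobenius elements are
dense. It is not identically zero. Otherwise Newton's identities would give
$\Phi_v(\pi)=\Phi_v(\pi')$ for almost all $v$, contrary to strong multiplicity one. Divide $f$ by one
of its values of largest $\fl$-adic absolute value, and reduce modulo $\fl$. We obtain a non-zero,
locally constant class function $\bar f:\Gamma\to\mathbb F$.

The function $f(gh)$ is a sum of $2m^2$ products of a function of $g$ and a function of $h$. So all
minors of order $2m^2+1$ of the matrix $(f(gh))_{g,h}$ vanish, and the same is true for $\bar f$.
Hence the $\mathbb F$-space $\mathcal V$ spanned by the translates $h\mapsto\bar f(gh)$ has dimension
at most $2m^2$.

The elements $g$ whose translate equals $\bar f$ form an open subgroup $\Gamma_0$. It is normal
because $\bar f$ is a class function. The elements of $G=\Gamma/\Gamma_0$ correspond bijectively to
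the translates, and therefore
\begin{equation}\label{G}
|G|\leq|\mathcal V|\leq N(\fl)^{2m^2}.
\end{equation}
Let $\Omega\subset G$ be the support of $\bar f$. It is stable under conjugation. Choose a basis of
$\mathcal V$ consisting of translates. At each point of $G$ some translate is non-zero, and so some
basis element is non-zero. Thus $G$ is covered by at most $2m^2$ translates of $\Omega$, and
\begin{equation}\label{supp}
|\Omega|\geq|G|/(2m^2).
\end{equation}

Let $L$ be the fixed field of $\Gamma_0$. The extension $L/K$ is unramified outside
$\ell q_\pi q_{\pi'}$. Hensel's bound for the discriminant \cite[\S1]{Se} and (\ref{G}) give
$$
\log D_L\ll|G|\log(|G|\ell Q)\leq(N(\fl)\log Q)^B.
$$
A place $v\nmid\ell q_\pi q_{\pi'}$ whose Frobenius lies in $\Omega$ belongs to $\Delta$. The places
dividing $\ell q_\pi q_{\pi'}$ contribute $O(\log\ell Q)$ to the sum in (\ref{cheb}). So (\ref{cheb})
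and (\ref{supp}) show that
\begin{equation}\label{thetal}
\theta(x)\geq\frac x{2m^2}-(N(\fl)\log Q)^Bx^{63/64}\qquad(x\geq2).
\end{equation}

It remains to choose $\fl$. A prime above $2$ has norm at most $2^d$. This choice proves (\ref{E3})
with $2^d\log Q$ in place of $W$, for every pair of distinct members of $\cC_m$.

We use that case to bound $D_E$. Two distinct conjugates of $\pi$ have conductors at most $Q^B$, and
their Hecke fields generate a field of degree at most $d^2$. So they differ at an unramified place of
norm at most
$$
x_0=(2^{d^2}\log Q)^B.
$$
Hence the coefficients of the $\Phi_v(\pi)$ with $N(v)\leq x_0$ separate the embeddings of $E(\pi)$,
which means that they generate $E(\pi)$. The same holds for $\pi'$. By (\ref{int}), $E$ is generated
by algebraic integers all of whose conjugates have modulus at most $x_0^{BH}$.

At most $d$ of these integers are needed. Some linear combination of them, with integer coefficients
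in $[0,d^2]$, is a primitive element of $E$. Indeed, the coefficient vectors to be avoided lie on
fewer than $d^2$ hyperplanes. The discriminant of this element is a multiple of $D_E$, so
$$
\log D_E\leq d^2\log\big(2d^3x_0^{BH}\big)\leq(dH\log Q)^B.
$$
Now (\ref{cheb}) with $L=F=E$ shows that $E$ has a prime $\fl$ with $N(\fl)\leq(dH\log Q)^B$. Using
this prime in (\ref{thetal}) completes the proof of the third estimate.

\medskip
\noindent
{\bf Lemma 3.} {\it In the notation of \S3, let $W=\min(2^d,dH)\log Q$. Then
$$
\theta(x)\geq\frac x{2m^2}-W^Bx^{63/64}\qquad(x\geq2),
$$
and $n(\pi,\pi')\leq W^B$.}

\section{Proof of Theorem 3}

Here $K$ is arbitrary, and $\pi=\pi^0\otimes|\det|^w$ is any cuspidal representation. We use the
Rankin--Selberg argument that underlies the conjecture in \cite{Ram}, but we weight the places by the
coefficients of $\pi$ itself.

First choose two finite places of different residue characteristics. Given $\pi'^0$, at most one twist
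$\pi'=\pi'^0\otimes|\det|^{w'}$ agrees with $\pi$ at both, as one sees from the central characters.
For that twist $w'-w=it$ is purely imaginary. By (\ref{count}), at most $Q^B$ representations
$\pi'\neq\pi$ of conductor at most $Q$ remain, and each of them has $\pi'^0\neq\pi^0$.

Let $S$ be the set of places at which $\pi$ or one of these $\pi'$ ramifies. Give the pair $(v,k)$,
with $v\notin S$ and $k\geq1$, the weight $1/(kN(v)^{k\sigma})$. In the resulting $\ell^2$-space put
$$
a=(a_\pi(v^k)),\qquad a'=(a_{\pi'}(v^k)N(v)^{-ikt}).
$$
Let $\sigma\to1^+$, and write $Z=-\log(\sigma-1)$. With constants depending on the representations,
(\ref{RS}) gives
$$
\|a\|^2=Z+O(1),\qquad\|a'\|^2=Z+O(1),\qquad\Re\langle a,a'\rangle\leq O(1).
$$
The two vectors agree outside $\Delta=\Delta(\pi,\pi')$. Denoting restriction to $\Delta$ by a
subscript, we deduce that
$$
2Z-O(1)\leq\|a-a'\|^2\leq2\|a\|_\Delta^2+2\|a'\|_\Delta^2=4\|a\|_\Delta^2+O(1).
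$$
Fix $\sigma$ so close to $1$ that $\|a\|^2_{\Delta(\pi,\pi')}\geq\frac13\|a\|^2$ for each of the
finitely many $\pi'$. By averaging, for any non-empty collection of these $\pi'$ there is a place at
which at least a third of them differ from $\pi$. After $O(\log Q)$ such choices none is left. This
proves the upper bound.

For the lower bound, let $\Sigma$ be a set of $s$ finite places. Consider the first $2^{s+2}+1$ odd
primes that neither divide $q_\pi$ nor lie below $\Sigma$. They are $O_\pi(4^s)$. Two of them, say $p$
and $p'$, are congruent modulo $8$ and have the same Legendre symbol modulo each odd prime below
$\Sigma$. The quadratic character $\chi$ of $K(\sqrt{pp'})/K$ is then trivial at $\Sigma$ and at
infinity, and it ramifies exactly above $p$ and $p'$. So $\pi\otimes\chi$ is different from $\pi$ but
agrees with it on $\Sigma$. If $\Sigma$ singles out $\pi$, we must have
$$
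Q<C(\pi\otimes\chi)=C(\pi)(pp')^{mn_K}\ll_\pi16^{mn_Ks}.
$$
Hence $s\gg\log Q$ for large $Q$, and Theorem 3 follows.

\end{document}
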